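\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[title]{appendix}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathcal L}
\newcommand\UU{\mathcal U}
\newcommand\eps{\varepsilon}
\newcommand\PE[1]{$(\mathrm E_{#1})$}
\newcommand\PA[1]{$(\mathrm A_{#1})$}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\sgn}{sgn}

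\begin{document}

\title{Extensions of vector-valued functions with preservation of\\
strict derivatives in infinite dimensional domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koc and Kol\'a\v r showed how to extend an arbitrary vector-valued function from
a closed subset $F$ of a normed space $X$ while keeping its continuity, its
point-wise H\"older bounds and its prescribed derivatives. For $\dim X<\infty$
they also kept strict derivatives and Lipschitz continuity, and they asked whether
finite Nagata dimension of $F$ would suffice. We obtain these conclusions in any
dimension, provided Lipschitz functions on subsets of $F$ can be extended (and,
if smoothness off $F$ is required, smoothly approximated). This hypothesis is
necessary if all closed sets are to be covered. Our bound for the Lipschitz
constant is optimal up to an arbitrary $\eps>0$. For sets of finite Nagata
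dimension, strict derivatives and Lipschitz continuity can be kept in every $X$;
in a separable Banach space, the extension can always be made differentiable
off $F$ as well if and only if $X^*$ is separable.
\end{abstract}

Informally, the paper says that the Lipschitz extension problem is the only
obstacle to a point-wise Whitney theorem of the first order. The result contains
the finite dimensional theorem of Koc and Kol\'a\v r \cite{KK} and the $C^1$
extension theorems stated by Jim\'enez-Sevilla and S\'anchez-Gonz\'alez
\cite{JS2}.

\section{Introduction}

Let $f$ be a real function on a closed set $F\subset\R^n$ and let $L$ be a
candidate for its derivative. By H.~Whitney \cite{W}, $f$ has a $C^1$ extension
with derivative $L$ on $F$ exactly when $L$ is continuous and is a strict
derivative of $f$. V.~Aversa, M.~Laczkovich and D.~Preiss \cite{ALP} found the
analogue for differentiable extensions: $L$ has to be a derivative of $f$ and a
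Baire one function. M.~Koc and L.~Zaj\'\i\v cek \cite{KZ} obtained both theorems
from a single construction.

M.~Koc and J.~Kol\'a\v r \cite[Theorem~1.1]{KK} considered normed linear spaces
$X$, $Y$, a closed set $F\subset X$, an arbitrary $f\colon F\to Y$ and a Baire one
$L\colon F\to\LL(X,Y)$. Their extension is continuous, H\"older, or differentiable
with derivative $L(a)$, at each point $a$ at which $f$ is. If $\dim X<\infty$, it
also inherits strict differentiability and Lipschitz continuity. They showed that
this second part fails for general $X$ \cite[Remark~4.7]{KK}, and asked whether it
holds when the Nagata dimension $\dim_N F$ is finite \cite[Question~1.3]{KK}.

The extension theorems for strict derivatives that we know of in infinite
dimension concern functions that satisfy Whitney's condition at \emph{all} points
of $F$. Following D.~Azagra, R.~Fry and L.~Keener \cite{AFK}, M.~Jim\'enez-Sevilla
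and L.~S\'anchez-Gonz\'alez proved such a theorem for real functions \cite{JS1},
and stated it for pairs of Banach spaces with a property called $(*)$ \cite{JS2}.
M.~Johanis and L.~Zaj\'\i\v cek \cite{JZ} found a flaw in the latter proof. They
proved the theorem under other assumptions (which also cover special sets, such
as Lipschitz submanifolds) and left its validity under $(*)$ open. Real functions
on doubling sets were treated by E.~Bru\`e, S.~Di~Marino and F.~Stra \cite{BDS},
and functions between arbitrary Hilbert spaces by Z.~Wang \cite{Wa}. In another
direction, real Lipschitz functions on metric spaces can be extended with
preservation of asymptotic Lipschitz constants \cite{DGP} or of slopes \cite{DS},
at the cost of $\eps$ in the global constant.

We return to arbitrary functions and replace $\dim X<\infty$ by the following
condition. Throughout, $p\in\{0\}\cup\N\cup\{\infty\}$, and $C^0$ means continuous.

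\begin{definition}\label{def:E}
Let $X$, $Y$ be normed linear spaces. A set $F\subset X$ has \emph{property \PE p
for $Y$} with constant $\lambda\ge1$ if, for every $E\subset F$, every
$1$-Lipschitz $h\colon E\to Y$ and every $\eps>0$, there is a $\lambda$-Lipschitz
$g\in C^p(X,Y)$ with $\|g-h\|\le\eps$ on $E$. The space $X$ has \emph{property
\PA p} if the set $X$ has \PE p for $\R$.
\end{definition}

For $F=X$, property \PE1 is property $(*)$ of \cite{JS2}. Every $X$ has \PA0, by
McShane's theorem. Here is our main result.

\begin{theorem}\label{thm:main}
Let $X$ be a normed linear space with \PA p, let $Y$ be a normed linear space, and
let $F\subset X$ be a closed set with \PE p for $Y$ with constant $\lambda$. Let
$f\colon F\to Y$ be any function, $L\colon F\to\LL(X,Y)$ a Baire one function, and
$\eps>0$. Then some $\bar f\colon X\to Y$ has all the following properties.
\begin{enumerate}[\upshape(i)]
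\item\label{i:ext} $\bar f$ extends $f$.
\item\label{i:cont} $\bar f$ is continuous at each $a\in F$ at which $f$ is
continuous.
\item\label{i:hol} For every $\alpha\in(0,1]$, $\bar f$ is $\alpha$-H\"older at each
$a\in F$ at which $f$ is $\alpha$-H\"older.
\item\label{i:der} $\bar f'(a)=L(a)$ at each $a\in F$ at which $L(a)$ is a relative
Fr\'echet derivative of $f$.
\item\label{i:reg} On $X\setminus F$, $\bar f$ is locally Lipschitz and of class
$C^p$.
\item\label{i:strict} If $L$ is continuous at $a\in F$ and $L(a)$ is a relative
strict derivative of $f$ at $a$, then $L(a)$ is the strict derivative of $\bar f$
at $a$. In particular, $\bar f'$ is continuous at $a$ with respect to its domain,
which contains $X\setminus F$ if $p\ge1$.
\item\label{i:ball} If $a\in X$, $0<r<R<\infty$, and on $F\cap B(a,R)$ the function
$f$ is Lipschitz and $L$ is bounded, then $\bar f$ is Lipschitz on $B(a,r)$.
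\item\label{i:glob} If $f$ is Lipschitz and $L$ is bounded, then
\[
 \Lip\bar f\le\max\Bigl\{\lambda\Lip f,\ \sup_F\|L\|\Bigr\}+\eps .
\]
\end{enumerate}
\end{theorem}

The question of Koc and Kol\'a\v r is answered as follows. Their statement on
strict derivatives includes the existence of $\bar f'$ off $F$ near the given
point, and it turns out that this is where the geometry of $X$ matters.

\begin{theorem}\label{thm:nagata}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item Let $X$, $Y$ be normed linear spaces and let $F\subset X$ be closed with
$\dim_NF<\infty$. Then the conclusion of Theorem~\ref{thm:main} holds, for some
$\lambda$, with $p=0$, and with every $p$ for which $X$ has \PA p.
\item Let $X$ be a Banach space which is not Asplund. Then there are a closed set
$F\subset X$ with $0\in F$ and $\dim_NF=1$, and a Lipschitz $f\colon F\to\R$ with
relative strict derivative $0$ at $0$, such that for no ball $V$ centered at $0$
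is there an extension of $f$ which is Lipschitz on $V$ and Fr\'echet
differentiable on $V\setminus F$.
\end{enumerate}
Consequently, for a separable Banach space $X$, the conclusion of
Theorem~\ref{thm:main} with $p=1$ holds for all $Y$ and all closed sets of finite
Nagata dimension if and only if $X^*$ is separable.
\end{theorem}

If all closed sets are considered, our hypothesis cannot be weakened.

\begin{theorem}\label{thm:nec}
For nonzero normed linear spaces $X$, $Y$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item The set $X$ has \PE p for $Y$.
\item For some $\lambda$, the conclusion of Theorem~\ref{thm:main} holds for all
closed $F\subset X$ and all $f$, $L$, $\eps$.
\item If $F\ni0$ is closed and $f\colon F\to Y$ is Lipschitz with relative strict
derivative $0$ at $0$, then some extension of $f$ is Lipschitz on a ball $V$
centered at $0$ and of class $C^p$ on $V\setminus F$.
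\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:examples}
References for the extension and approximation results quoted here are collected
in \cite[Section~2.3]{JZ}; see also \cite[Chapter~7]{HJ}.
\begin{enumerate}[(a)]
\item A separable space with a Lipschitz $C^p$ bump has \PA p. In particular, $X$
has \PA1 if $X^*$ is separable. Super-reflexive spaces have \PA1, and
$c_0(\Gamma)$ has \PA\infty.
\item A finite dimensional space has \PA\infty\ and finite Nagata dimension. So
Theorem~\ref{thm:nagata}(a) contains the case $\dim X<\infty$ of
\cite[Theorem~1.1]{KK}.
\item With $p=0$, Theorem~\ref{thm:main} applies to every closed $F$ if $X$ is
arbitrary and $Y=\R$ or $Y=\ell_\infty(\Gamma)$, or if $X$ and $Y$ are Hilbert
spaces. In these cases $\lambda=1$. It also applies to $X=L_q$, $Y=L_r$ with
$1<r\le2\le q<\infty$. Among the smooth cases are $X$ as in (a) with $Y=\R$, and
$X=\ell_2$ with $Y$ a Hilbert space and $p=\infty$.
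\item We do not know whether, in Theorem~\ref{thm:nagata}(a), property \PA p can
always be replaced by the existence of $C^p$ partitions of unity.
\end{enumerate}
\end{remark}

The finite dimensional proof in \cite{KK} uses a Whitney cover of bounded
multiplicity, which we do not have. Two tools take its place. The first is a
nonlinear extension of bounded functions whose local Lipschitz constants are
controlled by a maximal function (Proposition~\ref{prop:Q}). The second is a
partition of unity which satisfies a Whitney-type estimate for the \emph{sum} of
the gradients and is adapted to countably many open families at once
(Lemma~\ref{l:part}).

Section~\ref{sec:prelim} fixes the notation and some gluing lemmas.
Assertions (\ref{i:ext})--(\ref{i:ball}) are proved in Section~\ref{sec:local},
and (\ref{i:glob}) is added in Section~\ref{sec:global}, where we also deduce the
theorems of \cite{JS2}. Theorem~\ref{thm:nagata} is proved in
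Section~\ref{sec:nagata}. The partition of unity is constructed in
Appendix~\ref{app:part}, and Theorem~\ref{thm:nec} is proved in
Appendix~\ref{app:nec}.

\section{Basic notions and preliminaries}\label{sec:prelim}

All spaces are real. We write $|\cdot|$ for the norm of $X$, $\|\cdot\|$ for other
norms, and $B(a,r)$ for open balls. The space $\LL(X,Y)$ of bounded operators
carries the operator norm. A \emph{Baire one} function is a point-wise limit of a
sequence of continuous ones.

\begin{definition}
Let $a\in F\subset X$, $f\colon F\to Y$ and $S\in\LL(X,Y)$. We call $S$ a
\emph{relative Fr\'echet derivative} of $f$ at $a$ if
$f(y)-f(a)-S(y-a)=o(|y-a|)$ as $y\to a$ in $F$. We call it a \emph{relative strict
derivative} if for each $\eta>0$ the function $f-S$ is $\eta$-Lipschitz on some
neighborhood of $a$ in $F$. The function $f$ is \emph{$\alpha$-H\"older at $a$} if
$f(y)-f(a)=O(|y-a|^\alpha)$ as $y\to a$ in $F$. At isolated points these conditions
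are void.
\end{definition}

Until the end of Section~\ref{sec:global}, $X$ has \PA p with constant $\kappa$,
and $C$ denotes constants depending only on $\kappa$ and $\lambda$. The set $F$ is
closed and, to avoid trivialities, $\emptyset\ne F\ne X$. We put
\[
 \Omega=X\setminus F,\qquad d(x)=\dist(x,F),
\]
and for $x\in\Omega$ we fix $\hat x\in F$ with $|x-\hat x|\le2d(x)$. For a function
$g$ defined near $x$, let
\[
 \lip g(x)=\inf_{r>0}\Lip\bigl(g|_{B(x,r)}\bigr).
\]
A function on an open set is \emph{regular} if it is locally Lipschitz and of
class $C^p$. A \emph{partition of unity} on an open set is a locally finite family
of non-negative regular functions with sum $1$; supports are taken relative to
that set. If $\{\phi_i\}$ is such a partition and $g_i$ is regular on a
neighborhood of $\spt\phi_i$, then $g=\sum\phi_ig_i$ is regular. For every
continuous affine $P$, the product rule applied to $g-P=\sum\phi_i(g_i-P)$ gives
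\begin{equation}\label{eq:glue}
 \lip(g-P)(x)\le\max_i\lip(g_i-P)(x)
 +\Bigl(\sum_i\lip\phi_i(x)\Bigr)\max_i\|g_i(x)-P(x)\|,
\end{equation}
where $i$ runs over the indices with $x\in\spt\phi_i$.

\begin{lemma}\label{l:segment}
Let $V$ be open and convex and let $g\colon V\to Y$ be continuous. If $g$ is
$K$-Lipschitz on $F\cap V$ and $\lip g\le K$ on $V\setminus F$, then $g$ is
$K$-Lipschitz.
\end{lemma}

\begin{proof}
By compactness, $g$ is $K$-Lipschitz on each closed segment in $V\setminus F$. If
$[x,y]\subset V$ meets $F$, let $u$ and $v$ be its first and last points in $F$. By
continuity, $g$ is $K$-Lipschitz on $[x,u]$ and on $[v,y]$. Also
$\|g(u)-g(v)\|\le K|u-v|$. Add the three estimates.
\end{proof}

For nonempty $A\subset X$ and $s>0$ we fix a $C^p$ function
$\psi[A,s]\colon X\to[0,1]$ such that
\begin{equation}\label{eq:cut}
 \psi[A,s](x)=\begin{cases}1&\text{if }\dist(x,A)\le s,\\
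 0&\text{if }\dist(x,A)\ge2s,\end{cases}
 \qquad \Lip\psi[A,s]\le\frac{4\kappa}s .
\end{equation}
To get it, approximate $\dist(\cdot,A)$ within $s/4$ using \PA p, and compose with
a smooth $(4/s)$-Lipschitz function $\R\to[0,1]$ that equals $1$ up to $5s/4$ and
$0$ from $7s/4$ on. We let $\psi[\emptyset,s]=0$.

Call $u\colon\Omega\to\R$ \emph{slowly varying} if
\[
 |u(x)-u(y)|\le\frac{|x-y|}{\min\{d(x),d(y)\}}\qquad(x,y\in\Omega).
\]
If $w$ is $1$-Lipschitz and $w\ge d$, then $\log w$ is slowly varying. The class is
stable under adding constants, changing sign and taking convex combinations. It is
also stable under suprema and infima, whenever these are finite.

\begin{lemma}\label{l:slow}
Let $u$ be slowly varying and $m\ge1$. There is a partition of unity
$\{\chi_k\}_{k\in\Z}$ on $\Omega$ such that
\[
 |u-km|\le2m\ \text{ on }\spt\chi_k,\qquad \sum_k\lip\chi_k\le\frac C{md}.
\]
\end{lemma}

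\begin{proof}
The functions $\omega_k=\psi[F,2^k]-\psi[F,2^{k-1}]$, $k\in\Z$, form a partition of
unity on $\Omega$. We have $2^{k-1}\le d\le2^{k+1}$ on $\spt\omega_k$, hence
$\sum\lip\omega_k\le C/d$. Since $u$ is $2^{1-k}$-Lipschitz on $\spt\omega_k$,
there is a $\kappa2^{1-k}$-Lipschitz $v_k\in C^p(X,\R)$ with $|v_k-u|\le1$ there.
Put $v=\sum\omega_kv_k$. Then $|v-u|\le1$, and \eqref{eq:glue} with the constant
$P=u(x)$ gives $\lip v(x)\le C/d(x)$. Fix a smooth $\beta\ge0$ supported in
$[-1,1]$ with $\sum_k\beta(t-k)=1$ for all $t$, and let $\chi_k=\beta(v/m-k)$.
\end{proof}

As a first application, approximate extensions yield exact ones.

\begin{lemma}\label{l:exact}
Let $F$ have \PE p for $Y$ with constant $\lambda$, and let $\eps>0$. Every
$K$-Lipschitz $f\colon F\to Y$ has a $(\lambda K+\eps)$-Lipschitz extension
$g\colon X\to Y$ which is regular on $\Omega$.
\end{lemma}

\begin{proof}
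We may assume $K>0$. Take $\{\chi_k\}$ from Lemma~\ref{l:slow} with $u=\log d$.
Choose $\lambda K$-Lipschitz $g_k\in C^p(X,Y)$ with $\|g_k-f\|\le Ke^{(k-2)m}$ on
$F$. For $x\in\spt\chi_k$ we have $e^{(k-2)m}\le d(x)$, so
$\|g_k(x)-f(\hat x)\|\le3\lambda Kd(x)$. Hence the function $g$ equal to $f$ on $F$
and to $\sum\chi_kg_k$ on $\Omega$ is continuous. By \eqref{eq:glue},
$\lip g\le\lambda K+CK/m$ on $\Omega$. Take $m$ large and use
Lemma~\ref{l:segment}.
\end{proof}

Thus \PE0 says precisely that Lipschitz functions on closed subsets of $F$ extend
to $X$ with a uniformly bounded loss in the constant. (For the converse, extend
from a fine net in $E$.)

\section{Vector-valued functions: point-wise and local properties}\label{sec:local}

In this section and the next one, $F$ has \PE p for $Y$ with constant $\lambda$.

\begin{theorem}\label{thm:local}
For every $f\colon F\to Y$ and every Baire one $L\colon F\to\LL(X,Y)$, there is
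$\bar f\colon X\to Y$ with properties
\textup{(\ref{i:ext})--(\ref{i:ball})} of Theorem~\ref{thm:main}.
\end{theorem}

We first prepare the two tools. For nonempty $E\subset F$ and bounded
$h\colon E\to Y$, put
\[
 Q_h(x)=\sup_{y,z\in E}\frac{\|h(y)-h(z)\|}{|x-y|+|x-z|}
 \qquad(x\in X\setminus\overline E).
\]
The next proof adapts the classical observation that a function is Lipschitz on
the sublevel sets of a suitable maximal function (cf.\ \cite{Ca}).

\begin{proposition}\label{prop:Q}
There is a regular $H\colon X\setminus\overline E\to Y$ such that, for all
$x\notin\overline E$ and $y\in E$,
\[
 \lip H(x)\le CQ_h(x),\qquad \|H(x)-h(y)\|\le CQ_h(x)\,|x-y| .
\]
\end{proposition}

\begin{proof}
We may assume that $h$ is not constant, so that $Q=Q_h$ is positive and finite.
Let $\varrho=\dist(\cdot,E)$. For $x\notin\overline E$ choose $x'\in E$ with
$|x-x'|\le2\varrho(x)$. For $y,z\in E$, the function $x\mapsto(|x-y|+|x-z|)/2$ is
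$1$-Lipschitz and at least $\varrho$. So $\log Q$ is slowly varying with respect
to the closed set $\overline E$, and so is $\log\varrho$. Apply Lemma~\ref{l:slow}
with $m=1$ to both and multiply the two partitions. We get a partition of unity
$\{\chi_{k,l}\}$ on $X\setminus\overline E$ with $\sum\lip\chi_{k,l}\le C/\varrho$
and
\[
 |\log\varrho-k|\le2,\quad|\log Q-l|\le2\qquad\text{on }W_{k,l}:=\spt\chi_{k,l}.
\]

Fix $k,l$ with $W_{k,l}\neq\emptyset$, and write $s=e^k$, $q=e^l$. For
$x\in W_{k,l}$ and $y\in E$,
\begin{equation}\label{eq:coarse}
 \|h(x')-h(y)\|\le Q(x)\bigl(2|x-x'|+|x'-y|\bigr)\le Cq\bigl(s+|x'-y|\bigr).
\end{equation}
Let $N$ be a maximal $s$-separated subset of $\{x':x\in W_{k,l}\}$. By
\eqref{eq:coarse}, $h$ is $Cq$-Lipschitz on $N$. Property \PE p gives a
$Cq$-Lipschitz $g_{k,l}\in C^p(X,Y)$ with $\|g_{k,l}-h\|\le qs$ on $N$. Given
$x\in W_{k,l}$, pick $y\in N$ with $|x'-y|<s$. Then $|x-y|\le Cs$, and
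\eqref{eq:coarse} yields
\[
 \|g_{k,l}(x)-h(x')\|\le Cq|x-y|+qs+\|h(y)-h(x')\|\le Cqs\le CQ(x)\varrho(x).
\]

Put $H=\sum\chi_{k,l}g_{k,l}$. The first assertion follows from \eqref{eq:glue}
with $P=h(x')$. The second follows from $\|H(x)-h(x')\|\le CQ(x)\varrho(x)$ and
$\|h(x')-h(y)\|\le3Q(x)|x-y|$.
\end{proof}

\begin{lemma}\label{l:part}
Let $\UU_n$, $n\in\Z$, be families of open subsets of $X$. There are a partition
of unity $\{\phi_*\}\cup\{\phi_i\}_{i\in I}$ on $\Omega$, integers $n_i$ and sets
$U_i\in\UU_{n_i}$ such that, with
\[
 I(x)=\{i\in I:x\in\spt\phi_i\},\quad \Omega'=\Omega\setminus\spt\phi_*,\quad
 \Omega_n=\{x\in\Omega':n_i\ge n\text{ for all }i\in I(x)\},
\]
the following holds.
\begin{enumerate}[\upshape(P1)]
\item $\lip\phi_*+\sum_i\lip\phi_i\le C/d$ on $\Omega$.
\item If $i\in I(x)$, then $d(x)\le(|n_i|+2)^{-4}$ and
$B\bigl(x,\sqrt{d(x)}\bigr)\subset U_i$.
\item Each $a\in F\cap\bigcup\UU_n$ has a neighborhood $V$ with
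$V\setminus F\subset\Omega_n$.
\item If $\UU_n=\{U\}$ and $\varrho>0$, there is $\delta>0$ such that $\Omega_n$
contains each $x\in\Omega$ with $d(x)<\delta$ and $B(x,\varrho)\subset U$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app:part}. Below, the positive levels $n$
select derivatives and the negative levels deal with unbounded $f$. The idea of
using later and later approximations of $L$ as $x$ approaches $F$ comes from
\cite{ALP}; see also \cite{KKB}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $L_n\colon F\to\LL(X,Y)$ be continuous with
$e_n(b):=\|L_n(b)-L(b)\|\to0$ for each $b\in F$. For $n\ge1$, let $\UU_n$ consist
of all open sets $U$ such that $\diam U\le1/n$, $\|f\|\le n$ on $F\cap U$, and some
operator $T$ satisfies
\begin{equation}\label{eq:T}
 T\in L(F\cap U),\qquad\|T\|\le n,\qquad
 \|T-L(b)\|\le2e_n(b)+2/n\quad\text{for all }b\in F\cap U.
\end{equation}
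Let $\UU_0=\emptyset$. For $n\ge1$, let $\UU_{-n}$ consist of the single set
$X\setminus\overline{\{y\in F:\|f(y)\|>n\}}$.

We note that
\begin{equation}\label{eq:covered}
 \text{if $f$ is bounded near $a\in F$, then $a\in\textstyle\bigcup\UU_n$ for all
 large $n$.}
\end{equation}
Indeed, for large $n$ take a ball $U$ around $a$ with $\diam U\le1/n$ such that,
on $F\cap U$, we have $\|f\|\le n$ and the oscillation of $L_n$ is at most $1/n$.
Choose $b_0\in F\cap U$ with $e_n(b_0)\le\inf_{F\cap U}e_n+1/n$ and put $T=L(b_0)$.
For $b\in F\cap U$,
\[
 \|T-L(b)\|\le e_n(b_0)+1/n+e_n(b)\le2e_n(b)+2/n.
\]
Taking $b=a$ shows that $\|T\|\le n$ if $n$ is large.

Apply Lemma~\ref{l:part} and discard the indices with $\phi_i=0$. If $n_i>0$, let
$T_i$ satisfy \eqref{eq:T} for $n_i$ and $U_i$. If $n_i<0$, let $T_i=0$. Put
$E_i=F\cap U_i$. In both cases
\begin{equation}\label{eq:bounds}
 \|T_i\|\le|n_i|,\qquad\|f\|\le|n_i|\ \text{ on }E_i.
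\end{equation}
If $i\in I(x)$, then $2d(x)<\sqrt{d(x)}$ by (P2), so $x\in U_i$ and
$\hat x\in E_i$. For $S\in\LL(X,Y)$, let $Q_i^S$ be the function $Q_h$ for
$h=(f-S)|_{E_i}$; it is finite, being at most $|n_i|/d+\|S\|$ on $\Omega$. The
function $(f-T_i)|_{E_i}$ is bounded. Let $H_i$ be associated with it by
Proposition~\ref{prop:Q}, and define
\begin{equation}\label{eq:def}
 \bar f(x)=\begin{cases}
 f(x)&\text{if }x\in F,\\
 \sum_{i\in I}\phi_i(x)\bigl[T_ix+H_i(x)\bigr]&\text{if }x\in\Omega.
 \end{cases}
\end{equation}
(So $\phi_*$ multiplies the zero function.) Then (\ref{i:ext}) and (\ref{i:reg})
hold.

\begin{claim}\label{claim}
For $x\in\Omega'$ and $S\in\LL(X,Y)$,
\begin{equation}\label{eq:key}
 \frac{\|\bar f(x)-f(\hat x)-S(x-\hat x)\|}{d(x)}+\lip(\bar f-S)(x)
 \le C\max_{i\in I(x)}\bigl(\|T_i-S\|+Q_i^S(x)\bigr).
\end{equation}
For every $x\in\Omega$,
\begin{equation}\label{eq:far}
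 \lip\bar f(x)\le C/d(x)^2 .
\end{equation}
\end{claim}

We take the claim for granted until the end of this proof.

Assertions (\ref{i:cont}), (\ref{i:hol}), (\ref{i:der}) and (\ref{i:strict}) need
proof only for $a\in\partial F$, and in each of them $f$ is bounded near $a$. Fix
such a point and put $S=L(a)$. By \eqref{eq:covered} and (P3), all $x\in\Omega$
near $a$ lie in $\Omega'$, and
\begin{equation}\label{eq:shrink}
 \min_{i\in I(x)}n_i\to\infty,\qquad
 \max_{i\in I(x)}\,\sup_{y\in U_i}|y-a|\to0\qquad(x\to a,\ x\in\Omega).
\end{equation}
Let $i\in I(x)$ and $n=n_i>0$. If $a\in U_i$, then $\|T_i-S\|\le2e_n(a)+2/n$ by
\eqref{eq:T}, and $d(x)\le|x-a|$. If $a\notin U_i$, then (P2) gives
$d(x)/|x-a|\le\sqrt{d(x)}\le n^{-2}$, while $\|T_i-S\|\le n+\|S\|$. Therefore
\begin{equation}\label{eq:NT}
 d(x)\max_{i\in I(x)}\|T_i-S\|=o(|x-a|)\qquad(x\to a,\ x\in\Omega).
\end{equation}

Suppose now that $c>0$, $\alpha\in[0,1]$ and
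\begin{equation}\label{eq:hyp}
 \|f(y)-f(a)-S(y-a)\|\le c|y-a|^\alpha\qquad\text{for all $y\in F$ near $a$},
\end{equation}
where $|y-a|^0=1$. Let $x\in\Omega$ and $t=|x-a|$. For $y\in F$, both $t$ and
$|x-y|$ are at least $d(x)$. So $|y-a|\le2t|x-y|/d(x)$, and hence
$|y-a|^\alpha\le2t^\alpha|x-y|/d(x)$. If $x$ is close to $a$ and $i\in I(x)$, then
\eqref{eq:hyp} holds on $E_i$ by \eqref{eq:shrink}, and we obtain
$Q_i^S(x)\le2ct^\alpha/d(x)$. Combine this with \eqref{eq:key}, \eqref{eq:NT}, and
\eqref{eq:hyp} at the point $\hat x$, for which $|\hat x-a|\le3t$. The result is
\begin{equation}\label{eq:point}
 \|\bar f(x)-f(a)-S(x-a)\|+d(x)\lip(\bar f-S)(x)\le Cc|x-a|^\alpha+o(|x-a|).
\end{equation}
If $f$ is continuous at $a$, then \eqref{eq:hyp} holds with $\alpha=0$ and every
$c$, which gives (\ref{i:cont}). If $f$ is $\alpha$-H\"older at $a$, it holds with
this $\alpha$ and some $c$, which gives (\ref{i:hol}). If $L(a)$ is a relative
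Fr\'echet derivative, it holds with $\alpha=1$ and every $c$. This gives
(\ref{i:der}) and, for later use,
\begin{equation}\label{eq:nontang}
 d(x)\lip\bigl(\bar f-L(a)\bigr)(x)=o(|x-a|)\qquad(x\to a,\ x\in\Omega).
\end{equation}

Next, let $a$ be as in (\ref{i:strict}). For $n_i>0$, $T_i$ is a value of $L$ on
$E_i$. Also $Q_i^S\le\Lip((f-S)|_{E_i})$. By \eqref{eq:shrink}, the right-hand
side of \eqref{eq:key} tends to $0$ as $x\to a$. Given $\eta>0$, there is thus a
ball $V$ around $a$ such that $f-S$ is $\eta$-Lipschitz on $F\cap V$ and
$\lip(\bar f-S)\le\eta$ on $V\setminus F$. By (\ref{i:cont}) and (\ref{i:reg}),
$\bar f$ is continuous on $V$. By Lemma~\ref{l:segment}, $\bar f-S$ is
$\eta$-Lipschitz on $V$. In particular $\|\bar f'(x)-S\|\le\eta$ whenever $x\in V$
and $\bar f'(x)$ exists. This proves (\ref{i:strict}).

Finally we prove (\ref{i:ball}). Choose $K$ and $N\in\N$ such that, on
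$F\cap B(a,R)$, $f$ is $K$-Lipschitz, $\|L\|\le K$ and $\|f\|\le N$. Put
$\varrho=R-r$; we may assume $N\ge1/\varrho$. The only member of $\UU_{-N}$
contains $B(a,R)$. By (P4), there is $\delta>0$ such that every
$x\in B(a,r)\setminus F$ with $d(x)<\delta$ lies in $\Omega_{-N}$. Take such an $x$
and $i\in I(x)$. If $n_i>N$, then $U_i\subset B(x,\varrho)\subset B(a,R)$, so
$\|T_i\|\le K$ and $Q_i^0(x)\le K$. Otherwise $|n_i|\le N$. Then \eqref{eq:bounds}
gives $\|T_i\|\le N$ and $Q_i^0(x)\le\max\{K,2N/\varrho\}$, because a pair
$y,z\in E_i$ either lies in $B(a,R)$ or satisfies $|x-y|+|x-z|\ge\varrho$. By
\eqref{eq:key} with $S=0$, $\lip\bar f$ is bounded on the set of these $x$. Where
$d\ge\delta$, it is bounded by \eqref{eq:far}. As $\bar f$ is continuous on
$B(a,r)$, Lemma~\ref{l:segment} completes the proof.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
Fix $x\in\Omega$ and $S$. Put $G_i=T_i+H_i$, $P(z)=f(\hat x)+S(z-\hat x)$ and
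$M_i=\|T_i-S\|+Q_i^S(x)$. Clearly $Q_i^{T_i}(x)\le M_i$. For $i\in I(x)$ we have
$\hat x\in E_i$ and
\[
 G_i(x)-P(x)=\bigl[H_i(x)-(f-T_i)(\hat x)\bigr]+(T_i-S)(x-\hat x).
\]
So Proposition~\ref{prop:Q} gives
\begin{equation}\label{eq:Gi}
 \|G_i(x)-P(x)\|\le CM_i\,d(x),\qquad\lip(G_i-P)(x)\le CM_i .
\end{equation}
If $x\in\Omega'$, then \eqref{eq:key} follows from \eqref{eq:Gi}, \eqref{eq:glue}
and (P1).

For \eqref{eq:far}, take $S=0$. If $i\in I(x)$, then $d(x)\le1$ and
$|n_i|\le1/d(x)$ by (P2). By \eqref{eq:bounds}, $M_i\le2/d(x)^2$ and
$\|f(\hat x)\|\le1/d(x)$. Hence \eqref{eq:Gi} gives $\|G_i(x)\|\le C/d(x)$ and
$\lip G_i(x)\le C/d(x)^2$. The zero function attached to $\phi_*$ satisfies the
same bounds. Now use (P1) and \eqref{eq:glue} with the zero affine function.
\end{proof}

\section{Vector-valued functions: the global Lipschitz constant}\label{sec:global}

To obtain (\ref{i:glob}), we keep the extension \eqref{eq:def} only where its
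local Lipschitz constant is small enough. Elsewhere we pass slowly to the
extension from Lemma~\ref{l:exact}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f$ is not Lipschitz or $L$ is unbounded, Theorem~\ref{thm:local} suffices. So
let $K=\Lip f$ and $M=\sup_F\|L\|$ be finite. Denote the function \eqref{eq:def}
by $f_1$. Let $g$ be an extension of $f$ from Lemma~\ref{l:exact} with
$\Lip g\le\lambda K+\eps/2$. For all $i$ we have $\|T_i\|\le M$ and $Q_i^0\le K$.
By \eqref{eq:key} with $S=0$, there is $D<\infty$ such that
\begin{equation}\label{eq:close}
 \|f_1-g\|\le Dd\qquad\text{on }\Omega'.
\end{equation}
Let
\[
 Z=(\Omega\setminus\Omega')\cup\{x\in\Omega:\lip f_1(x)>M+\eps/2\}.
\]
If $Z=\emptyset$, then $f_1$ satisfies (\ref{i:glob}) by Lemma~\ref{l:segment}.
Otherwise put
\[
 u(x)=\frac13\inf_{b\in Z}\log\frac{(d(b)+|x-b|)^2}{d(b)\,d(x)}\qquad(x\in\Omega).
\]
Since
\begin{equation}\label{eq:max}
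 d(b)+|x-b|\ge\max\{d(b),d(x)\},
\end{equation}
the function $u$ is non-negative and slowly varying. It vanishes on $Z$. Take
$\{\chi_k\}$ from Lemma~\ref{l:slow}, with $m$ to be chosen, and let
$\chi=\sum_{k\ge3}\chi_k$. Then
\[
 Z\cap\spt\chi=\emptyset,\qquad u\le4m\ \text{ on }\spt(1-\chi),\qquad
 \lip\chi\le C/(md).
\]
Define $\bar f=f$ on $F$ and $\bar f=\chi f_1+(1-\chi)g$ on $\Omega$. Then
(\ref{i:ext}) and (\ref{i:reg}) hold. By \eqref{eq:close}, $\|\bar f-g\|\le Dd$
everywhere, so $\bar f$ is continuous. By \eqref{eq:glue} with $P=g(x)$,
\[
 \lip\bar f(x)\le\max\{M,\lambda K\}+\eps/2+CD/m\qquad(x\in\Omega).
\]
Fix $m$ so large that the last term is at most $\eps/2$. Lemma~\ref{l:segment}
gives (\ref{i:glob}), and therefore also (\ref{i:cont}), (\ref{i:hol}) and
(\ref{i:ball}).

It remains to see that the derivatives have survived. Let $\Lambda=e^{13m}$. For
each $x\in\spt(1-\chi)$ there is $b_x\in Z$ with
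$(d(b_x)+|x-b_x|)^2\le\Lambda\,d(b_x)\,d(x)$. By \eqref{eq:max}, this implies
$d(b_x)+|x-b_x|\le\Lambda\min\{d(b_x),d(x)\}$. Hence, for $a\in\partial F$,
\begin{equation}\label{eq:bx}
 d(x)\le\Lambda\,d(b_x),\qquad|b_x-a|\le(1+\Lambda)|x-a|.
\end{equation}
All points of $\Omega$ near $a$ lie in $\Omega'$. As $\|L(a)\|\le M$, it follows
that
\begin{equation}\label{eq:bad}
 \lip\bigl(f_1-L(a)\bigr)(b)>\eps/2\qquad\text{for all $b\in Z$ near $a$}.
\end{equation}

Let $L(a)$ be a relative Fr\'echet derivative of $f$ at $a$. By
\eqref{eq:nontang} for $f_1$ and \eqref{eq:bad}, $d(b)=o(|b-a|)$ as $b\to a$ in $Z$.
By \eqref{eq:bx}, $d(x)=o(|x-a|)$ as $x\to a$ in $\spt(1-\chi)$. So
\eqref{eq:close} gives
\[
 \|\bar f(x)-f_1(x)\|\le(1-\chi(x))\,Dd(x)=o(|x-a|),
\]
and (\ref{i:der}) follows. If $a$ is as in (\ref{i:strict}), then $f_1$ has strict
derivative $L(a)$ at $a$, so $a\notin\overline Z$ by \eqref{eq:bad}. By
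\eqref{eq:bx}, $\bar f=f_1$ near $a$, and (\ref{i:strict}) follows.
\end{proof}

The first part of the next corollary extends the main theorem of \cite{KZ} to
infinite dimensional domains.

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm:main}, let $p\ge1$ and let $L(a)$ be a
relative Fr\'echet derivative of $f$ at every $a\in F$. Then $\bar f$ is Fr\'echet
differentiable on $X$, and $\bar f'=L$ on $F$. Moreover, $\bar f'$ is continuous at
$a\in F$ if and only if $L$ is continuous at $a$ and $L(a)$ is a relative strict
derivative of $f$ at $a$. If this holds at all $a\in F$, then $\bar f\in C^1(X,Y)$.
\end{corollary}

\begin{proof}
Use (\ref{i:der}), (\ref{i:reg}) and (\ref{i:strict}). The ``only if'' part follows
from the mean value inequality.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}[(a)]
\item If $Y\ne\{0\}$ and the set $X$ has \PE p for $Y$, then $X$ has \PA p: embed
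$\R$ in $Y$ and project back by a functional of norm one. So Corollary~\ref{cor}
and (\ref{i:glob}) apply to every closed set when $(X,Y)$ has property $(*)$.
Hence the two main theorems of \cite{JS2} (Theorems~3.1 and~3.2; 2.1 and~2.2 in
the arXiv version), left undecided in \cite{JZ}, are true. The bound
$(1+\lambda)(\Lip f+\sup\|L\|)$ stated there improves to that in (\ref{i:glob}).
By Lemma~\ref{l:exact}, $(*)$ also implies that Lipschitz functions extend, which
was observed in \cite{JS2} for dual spaces $Y$.
\item Neither term of the maximum in (\ref{i:glob}) can be lowered in general. The
first, with the best $\lambda$, is the cost of Lipschitz extension from closed
subsets of $F$, and the second is forced by (\ref{i:der}). Nor can $\eps$ be
omitted (cf.\ \cite{DGP,DS}). For $X=Y=\R$, $F=\{0,1\}$, $f(x)=x$ and $L=0$, every
$1$-Lipschitz extension is the identity on $[0,1]$ and so violates (\ref{i:der}).
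\end{enumerate}
\end{remark}

\section{Closed sets of finite Nagata dimension}\label{sec:nagata}

Recall from \cite{LS} that $\dim_NF\le n$ if there is $c>0$ such that, for every
$s>0$, $F$ has a cover by sets of diameter at most $cs$ of which at most $n+1$
meet any given subset of $F$ of diameter at most $s$. Subsets of $F$ inherit this
with the same $n$ and $c$.

Theorem~\ref{thm:nagata}(a) follows from Theorem~\ref{thm:main} and the next
proposition. It is a smooth variant, for linear targets, of the extension theorem
of U.~Lang and T.~Schlichenmaier \cite{LS}, and uses their idea of combining
covers at all scales.

\begin{proposition}
If $X$ has \PA p and $F\subset X$ has finite Nagata dimension, then $F$ has \PE p
for every normed linear space $Y$.
\end{proposition}

\begin{proof}
Here $C$ depends only on $\kappa$, $n$ and $c$. Let $\emptyset\ne E\subset F$, let
$h\colon E\to Y$ be $1$-Lipschitz, and put $\varrho=\dist(\cdot,E)$. For $s>0$,
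take a cover $\{B_j\}$ of $E$ by nonempty subsets as above, at scale $10s$. Pick
$y_j\in B_j$ and let $\psi_j=\psi[B_j,2s]$. If $\spt\psi_j$ meets $B(x,s)$, then
$B_j$ meets $E\cap B(x,5s)$, and this happens for at most $n+1$ indices. On the
open set $\{\varrho<2s\}$ we have $\sum\psi_j\ge1$. There the function
$g_s=\sum\psi_jh(y_j)/\sum\psi_j$ is regular, and by \eqref{eq:cut} and
\eqref{eq:glue},
\begin{equation}\label{eq:gs}
 \|g_s(x)-h(y)\|\le C(s+|x-y|)\quad(y\in E),\qquad\lip g_s(x)\le C .
\end{equation}

Let $s_0>0$, $s_k=2^ks_0$ and $\theta_k=\psi[E,s_k/2]$. The functions
$\omega_0=\theta_0$ and $\omega_k=\theta_k-\theta_{k-1}$ $(k\ge1)$ form a partition
of unity on $X$. Put $t(x)=\max\{\varrho(x),s_0\}$. On $\spt\omega_k$ we have
$t\le s_k\le4t$. So $\sum\lip\omega_k\le C/t$, and $g=\sum\omega_kg_{s_k}$ is a
well defined regular function on $X$. Given $x$, choose $y\in E$ with
$|x-y|\le2t(x)$. Then \eqref{eq:gs} and \eqref{eq:glue} with $P=h(y)$ give
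$\lip g(x)\le C$. Thus $g$ is $C$-Lipschitz. On $E$ we have $g=g_{s_0}$, hence
$\|g-h\|\le Cs_0$, and $s_0$ was arbitrary.
\end{proof}

For the counterexample we use a theorem of C.~Stegall \cite[Theorem~1]{St} in the
following form. \emph{Let $X_0$ be a separable Banach space with nonseparable
dual. There are a Cantor set $\Delta$, an operator $T\colon X_0\to C(\Delta)$ with
$\|T\|\le1$, and nonempty clopen sets $\Delta_t\subset\Delta$ and vectors
$x_t\in X_0$, indexed by finite $0$--$1$ sequences, such that $\Delta_t$ is the
disjoint union of $\Delta_{t0}$ and $\Delta_{t1}$, $|x_t|\le2$, and
$\|Tx_t-\mathbf 1_{\Delta_t}\|\le1/20$.} We use it to embed a tree on which the
distance from the root behaves like a rough norm. The final step follows the idea
of E.~B.~Leach and J.~H.~M.~Whitfield \cite{LW}.

\begin{proof}[Proof of Theorem~\ref{thm:nagata}\textup{(b)}]
As $X$ is not Asplund, it has a closed separable subspace $X_0$ with nonseparable
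dual. Passing to a closed hyperplane of $X_0$, we may assume $X_0\ne X$. Apply
Stegall's theorem to $X_0$.

\emph{The tree.} Let $\Sigma$ be the set of finite sequences of nonzero rationals,
and write $\sigma q$ for $\sigma$ followed by $q$. Let $e_\sigma$ be the unit
vectors of $\ell_1(\Sigma)$. Define $z_\emptyset=0$ and
$z_{\sigma q}=z_\sigma+qe_\sigma$. Each line $z_{\sigma q}+\R e_{\sigma q}$ is
attached at one point to the line $z_\sigma+\R e_\sigma$, and different lines have
different coordinate directions. So their union, with the $\ell_1$ metric, is a
metric tree. Let $\Gamma$ be its closure; the points $z_\sigma$ are dense in
$\Gamma$. Nontrivial metric trees have Nagata dimension $1$, and this dimension is
unchanged by completion and by bi-Lipschitz maps \cite[Sections~2 and~3]{LS}.

\emph{The embedding.} Assign $0$--$1$ sequences $t(\sigma)$ to $\sigma\in\Sigma$
inductively. Let $t(\emptyset)=\emptyset$. Given $t(\sigma)$, choose the sequences
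$t(\sigma q)$ pairwise incomparable, extending $t(\sigma)0$ if $q>0$ and
$t(\sigma)1$ if $q<0$. Put $D_\sigma=\Delta_{t(\sigma)}$. Define operators
$J\colon\ell_1(\Sigma)\to X_0$ and $W\colon\ell_1(\Sigma)\to C(\Delta)$ by
\[
 Je_\sigma=x_{t(\sigma)0}-x_{t(\sigma)1},\qquad
 We_\sigma=\mathbf 1_{\Delta_{t(\sigma)0}}-\mathbf 1_{\Delta_{t(\sigma)1}}.
\]
Then $\|J\|\le4$ and $\|TJ-W\|\le1/10$. The sets $D_{\sigma q}$ are disjoint subsets
of $D_\sigma$. The function $We_\sigma$ vanishes off $D_\sigma$ and equals $\sgn q$
on $D_{\sigma q}$.

Let $\sigma\ne\sigma'$ have longest common initial segment $\tau$. Write
$z_\sigma=z_\tau+qe_\tau+\xi$, where $q=0$ and $\xi=0$ if $\sigma=\tau$, and
otherwise $\sigma$ begins with $\tau q$. In the latter case $W\xi$ vanishes off
$D_{\tau q}$ and equals $\|\xi\|$ on $D_\sigma$. Define $q'$ and $\xi'$ likewise;
then $q\ne q'$. Let $\gamma=\|W(z_\sigma-z_{\sigma'})\|$. Evaluating on
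$D_{\tau q''}$ with $q''\notin\{0,q,q'\}$ gives $|q-q'|\le\gamma$. If
$\sigma\neq\tau$, evaluating on $D_\sigma$, where $W\xi'=0$, gives
$\|\xi\|\le\gamma+|q-q'|\le2\gamma$. Similarly $\|\xi'\|\le2\gamma$. So
$\|z_\sigma-z_{\sigma'}\|\le5\gamma$. By density,
\[
 |Jz-Jz'|\ge\|TJ(z-z')\|\ge\Bigl(\frac15-\frac1{10}\Bigr)\|z-z'\|
 \qquad(z,z'\in\Gamma).
\]
Thus $F=J(\Gamma)$ is closed and $\dim_NF=1$. The function
$f(Jz)=\min\{1,\|z\|^2\}$ is Lipschitz on $F$ and has relative strict derivative
$0$ at $0$.

\emph{The contradiction.} Suppose that $0<r<1$ and that an extension $\bar f$ of
$f$ is $K$-Lipschitz on $B(0,5r)$ and Fr\'echet differentiable on
$B(0,5r)\setminus F$. Choose $v\in X\setminus X_0$ with $|v|<r$ and $K|v|<r^2/16$.
On the complete space $\Gamma_r=\{z\in\Gamma:\|z\|\le r\}$, consider
\[
 G(z)=\bar f(Jz+v)-r\|z\|.
\]
It differs from $\|z\|^2-r\|z\|$ by less than $r^2/16$. So
$G(\frac r2e_\emptyset)<-3r^2/16$, while $G(z)>-r^2/16$ if $\|z\|=r$. Ekeland's
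variational principle gives $z_0\in\Gamma_r$ with
$G(z_0)\le G(\frac r2e_\emptyset)$, hence $\|z_0\|<r$, and
\begin{equation}\label{eq:eke}
 G(z)\ge G(z_0)-\tfrac r2\|z-z_0\|\qquad(z\in\Gamma_r).
\end{equation}
For small $s>0$, choose $\sigma$ with $\|z_\sigma-z_0\|\le s^2$ and put
$z_\pm=z_\sigma\pm se_\sigma\in\Gamma_r$. The $\sigma$-th coordinate of $z_\sigma$
is zero, so $\|z_\pm\|=\|z_\sigma\|+s$. Since $Jz_0+v\in B(0,5r)\setminus F$, the
function $\bar f$ is Fr\'echet differentiable there. Therefore
\[
 G(z_+)+G(z_-)-2G(z_0)=-2rs+o(s)\qquad(s\to0).
\]
But by \eqref{eq:eke} the left-hand side is at least $-r(s+s^2)$, a contradiction.
\end{proof}

The last sentence of Theorem~\ref{thm:nagata} now follows. If $X^*$ is separable,
then $X$ has \PA1 and (a) applies. Otherwise $X$ is not Asplund. A function with a
strict derivative at $0$ is Lipschitz near $0$, so by (b), with $L=0$, assertions
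(\ref{i:ext}), (\ref{i:reg}) and (\ref{i:strict}) cannot hold together.

\begin{appendices}

\section{Proof of Lemma~\ref{l:part}}\label{app:part}

We use a $\sigma$-discrete refinement as in M.~E.~Rudin's proof of paracompactness
\cite{Ru}, and the usual product formula for partitions of unity (see, e.g.,
\cite{Mo,JS1}). To get (P1), each discrete family is used only very close to $F$.
To get (P3) and (P4), the product is ordered by the level $n$.

Well-order each $\UU_n$. For $m\in\N$ and $U\in\UU_n$, let $A_{n,m,U}$ be the set
of all $x$ such that $U$ is the first member of $\UU_n$ containing $x$ and
$B(x,5/m)\subset U$. If $U$ precedes $U'$, then $A_{n,m,U'}$ misses $U$, so its
distance from $A_{n,m,U}$ is at least $5/m$. Hence, for fixed $n$ and $m$, the
supports of the functions $\psi[A_{n,m,U},1/m]$ are at least $1/m$ apart.

Enumerate $\Z\times\N$ as $(\nu_k,m_k)$, $k\in\N$. Choose $\delta_k>0$ with
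\[
 \delta_{k+1}\le\delta_k/4,\qquad m_k\delta_k\le2^{-k},\qquad
 2\delta_k\le\min\bigl\{m_k^{-2},(|\nu_k|+2)^{-4}\bigr\}.
\]
For $U\in\UU_{\nu_k}$, define on $\Omega$
\[
 \theta_k=\psi[F,\delta_k],\qquad
 \sigma_{k,U}=\theta_k\,\psi[A_{\nu_k,m_k,U},1/m_k],\qquad
 \sigma_k=\sum_U\sigma_{k,U}.
\]
The functions $\sigma_k$ are regular, take values in $[0,1]$, and satisfy
$\lip\sigma_k=\sum_U\lip\sigma_{k,U}$. Since $\delta_k\to0$, the family
$\{\sigma_{k,U}\}$ is locally finite in $\Omega$.

We have $\lip\sigma_k(x)=0$ if $d(x)>2\delta_k$. Otherwise
\[
 \lip\sigma_k(x)\le\lip\theta_k(x)+4\kappa m_k
 \le\lip\theta_k(x)+8\kappa2^{-k}/d(x).
\]
Further, $\lip\theta_k(x)\le8\kappa/d(x)$, and $\lip\theta_k(x)=0$ unless
$\delta_k\le d(x)\le2\delta_k$, which holds for at most one $k$. Hence
\begin{equation}\label{eq:sumsigma}
 \sum_k\lip\sigma_k\le16\kappa/d .
\end{equation}

Write $l\succ k$ if $\nu_l>\nu_k$, or if $\nu_l=\nu_k$ and $l>k$. This is a linear
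order on $\N$. Let $I$ be the set of pairs $i=(k,U)$ with $U\in\UU_{\nu_k}$, and put
\[
 n_i=\nu_k,\qquad U_i=U,\qquad
 \phi_i=\sigma_{k,U}\prod_{l\succ k}(1-\sigma_l),\qquad
 \phi_*=\prod_l(1-\sigma_l).
\]
All sums and products are locally finite. For every $\mathcal J\subset\N$,
telescoping gives
\begin{equation}\label{eq:tele}
 \sum_{k\in\mathcal J}\sigma_k\prod_{l\in\mathcal J,\ l\succ k}(1-\sigma_l)
 +\prod_{l\in\mathcal J}(1-\sigma_l)=1 .
\end{equation}
The case $\mathcal J=\N$ shows that we have a partition of unity. By the product
rule, $\lip\phi_*\le\sum_l\lip\sigma_l$ and
\[
 \sum_i\lip\phi_i\le\sum_k\lip\sigma_k+
 \sum_l\lip\sigma_l\sum_{k\prec l}\sigma_k\prod_{j\succ k,\ j\ne l}(1-\sigma_j).
\]
The inner sum is at most $1$, by \eqref{eq:tele} with
$\mathcal J=\N\setminus\{l\}$. So \eqref{eq:sumsigma} gives (P1).

If $i=(k,U)\in I(x)$, then $d(x)\le2\delta_k$ and
$\dist(x,A_{\nu_k,m_k,U})\le2/m_k$, so $B(x,3/m_k)\subset U$. The choice of
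$\delta_k$ gives (P2).

Finally, for $U\in\UU_{\nu_k}$ consider the open set
\[
 V_{k,U}=\{x\in X:\dist(x,A_{\nu_k,m_k,U})<1/m_k,\ d(x)<\delta_k\}.
\]
On $V_{k,U}\setminus F$ we have $\sigma_k=1$. So $\phi_*$ and all $\phi_i$ with
$n_i<\nu_k$ vanish there, that is, $V_{k,U}\setminus F\subset\Omega_{\nu_k}$. Each
$a\in F\cap\bigcup\UU_n$ belongs to some $A_{n,m,U}$, hence to $V_{k,U}$ where
$(\nu_k,m_k)=(n,m)$. This is (P3). For (P4), take $k$ with $\nu_k=n$ and
$m_k\ge5/\varrho$, and let $\delta=\delta_k$. \qed

\section{Extensions from all closed sets $F\subset X$}\label{app:nec}

We prove Theorem~\ref{thm:nec}. The first step uses the device of
\cite[Remark~4.7]{KK}, where rescaled bad examples accumulate at a point. The
necessity of $(*)$ for Lipschitz $C^1$ extension was shown in \cite{JS2}.

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
As noted in Section~\ref{sec:global}, (a) implies \PA p. So (a)$\Rightarrow$(b) by
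Theorem~\ref{thm:main}. The implication (b)$\Rightarrow$(c) is clear, with $L=0$.
Assume (c).

\emph{Step 1. There is $\mu$ such that every $1$-Lipschitz $h\colon E\to Y$, with
$E\subset\overline{B(0,1)}$ closed, has a $\mu$-Lipschitz extension to $B(0,2)$ of
class $C^p$ off $E$.} Otherwise, let $(E_k,h_k)$ be a counterexample for $\mu=k^2$.
Subtracting a constant, we may assume $\|h_k\|\le2$. Fix a unit vector $e\in X$.
Put $r_k=4^{-k}$, $c_k=4r_ke$, $F_k=c_k+r_kE_k$ and $F=\{0\}\cup\bigcup_kF_k$. This
set is closed, $F\cap B(c_k,2r_k)=F_k$, and $F_k$ has distance at least $r_k$ from
the rest of $F$. Let $f(0)=0$ and $f(c_k+r_ky)=r_kh_k(y)/k$ for $y\in E_k$. Then
$f$ is $(4/k)$-Lipschitz on $\{0\}\cup\bigcup_{l\ge k}F_l$, so (c) applies and gives
$\bar f$ and $V$. For large $k$, the function
$y\mapsto(k/r_k)\bar f(c_k+r_ky)$ on $B(0,2)$ extends $h_k$, is of class $C^p$ off
$E_k$, and has Lipschitz constant at most $k\Lip(\bar f|_V)\le k^2$. This is a
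contradiction.

\emph{Step 2. There is a Lipschitz $C^p$ function $b\colon X\to[0,1]$ with $b(x)=1$
for $|x|\le1/2$ and $b(x)=0$ for $|x|\ge1$.} Take $y_0\in Y$ and $y^*\in Y^*$ with
$\|y_0\|=y^*(y_0)=1$. Apply Step~1 to the function equal to $y_0/2$ on
$\{|x|\le1/2\}$ and to $0$ on $\{|x|=1\}$, and call the extension $g$. Let
$\beta\colon\R\to[0,1]$ be smooth, equal to $0$ up to $1/3$ and to $1$ from $2/3$
on. Put $b=\beta(2y^*\circ g)$ on $B(0,1)$ and $b=0$ elsewhere. This function is
locally constant at the points where $g$ may fail to be smooth, so it is as
required.

\emph{Step 3.} Let $h\colon E\to Y$ be $1$-Lipschitz, where $E\subset X$ is
arbitrary. We may assume $0\in E$ and $h(0)=0$. Let $\delta>0$ and let $N\ni0$ be a
maximal $3\delta$-separated subset of $E$. By Step~1 and scaling, for each $k\ge0$
there is a $\mu$-Lipschitz $g_k$ on $B(0,2^{k+1})$ which is of class $C^p$ off $N$
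and equals $h$ on $N\cap\overline{B(0,2^k)}$. In particular $\|g_k(x)\|\le\mu|x|$.
The functions $\omega_0=b$ and $\omega_k(x)=b(2^{-k}x)-b(2^{1-k}x)$ $(k\ge1)$ form
a partition of unity, and $2^{k-2}\le|x|\le2^k$ on $\spt\omega_k$ for $k\ge1$. By
\eqref{eq:glue} with $P=0$, the function $g=\sum\omega_kg_k$ is $\mu'$-Lipschitz,
where $\mu'$ depends only on $\mu$ and $\Lip b$. It equals $h$ on $N$ and is of
class $C^p$ off $N$. Put
\[
 \tilde g(x)=g(x)-\sum_{y\in N}b\Bigl(\frac{x-y}\delta\Bigr)\bigl(g(x)-g(y)\bigr).
\]
The supports of the summands are at least $\delta$ apart, and $\tilde g=h(y)$ near
each $y\in N$. So $\tilde g\in C^p(X,Y)$, and $\tilde g$ is $\lambda$-Lipschitz with
$\lambda=\mu'(1+\Lip b)$. On $E$ we have $\|\tilde g-h\|\le3\delta(\lambda+1)$.
Since $\lambda$ does not depend on $E$, $h$ or $\delta$, this proves (a).
\end{proof}

\end{appendices}

\end{document}
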